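\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,dsfont}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Om{\Omega}
\newcommand\1{\mathds{1}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Weak tiling without Fourier analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolountzakis, Lev and Matolcsi proved that a convex polytope in $\R^d$ which weakly tiles its complement is centrally symmetric and has centrally symmetric facets. We give a short proof of this theorem with no Fourier analysis: we differentiate the tiling identity, restrict it to a subgroup of $\R^d$, and compare masses. We also give a short proof of their theorem on the gaps in a weakly tiling finite union of intervals.
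\end{abstract}

\maketitle

\section{Introduction}

Let $A \subset \R^d$ be a bounded set of positive Lebesgue measure $m(A)$. If $L^2(A)$ has an orthogonal basis of exponentials, then $A$ is said to be \emph{spectral}. Fuglede's conjecture \cite{Fug74}, that the spectral sets are exactly the translational tiles, is false in general \cite{Tao04} but true for convex bodies \cite{LM22}. To settle the convex case, Lev and Matolcsi introduced the following notion.

\begin{definition}
A \emph{weak tiling measure} for $A$ is a positive, locally finite Borel measure $\nu$ satisfying $\1_A \ast \nu = \1_{\R^d \setminus A}$ a.e. If there is such a measure, then $A$ is said to \emph{weakly tile its complement}.
\end{definition}

In terms of the measure $\mu = \delta_0 + \nu$, the condition reads
\begin{equation}
\label{eq:tile}
\1_A \ast \mu = 1 \quad \text{a.e.}
\end{equation}
All translational tiles have this property, and so do all spectral sets \cite[Theorem 1.5]{LM22}. Its geometric consequences have been studied in \cite{KLM23}, \cite{KLM25} and, for unions of cubes, in \cite{CFKL26}.

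The purpose of this note is to simplify the proofs of the results of Kolountzakis, Lev and Matolcsi in \cite{KLM25}. Section \ref{sec2} treats their main theorem, on the symmetry of convex polytopes. Section \ref{sec3} treats their theorems on the gaps and the weak tiling measures of a finite union of intervals. Section \ref{sec4} contains two extensions and a question.

\section{Weak tiling by convex polytopes}
\label{sec2}

\subsection{}
A convex body which weakly tiles its complement is a translational tile \cite[Theorem 1.4]{KLM23}. This is shown by checking the conditions of Venkov \cite{Ven54} and McMullen \cite{McM80}. The conditions that the body be a polytope and that its belts have $4$ or $6$ facets are dealt with in \cite{LM22}. The remaining ones are supplied by the theorem that we prove here.

\begin{thm}[{\cite{KLM23}, \cite[Theorem 2.2]{KLM25}}]
\label{thm:main}
If a convex polytope $A \subset \R^d$ weakly tiles its complement, then $A$ is centrally symmetric, and so is each of its facets.
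\end{thm}

The proof in \cite{KLM23} passes through equidecomposability and the Fourier asymptotics of \cite{LL21}. The proof in \cite{KLM25} has three parts. A zero-free region for $\widehat{\1}_A$ is taken from \cite[Sections 3 and 4]{GL17}, the distribution $\widehat{\mu}$ is determined in this region by means of Wiener's theorem, and $\widehat{\mu}$ is then tested against functions built from Fej\'er kernels. We replace all three parts by one elementary lemma. Beyond basic facts on measures and distributions, we use only the divergence theorem and Minkowski's criterion for central symmetry. Both are already needed in \cite{GL17} to obtain the zero-free region.

The closest precedent for our argument is the proof by Gravin, Robins and Shiryaev \cite{GRS12} of the same conclusion for multiple tilings with a discrete set of translations. We take from \cite[Section 3]{GRS12} the comparison of face volumes through the growth of mass in large balls, and the way in which Minkowski's criterion is applied twice. The tiling identity is differentiated in \cite[Section 5]{GRS12}.

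In that work, discreteness is what allows the faces in one direction to be separated from the others. A weak tiling measure need not be discrete. For example, one can tile a single row of the plane by unit squares, and average each of the other rows over all horizontal shifts. The new step below is to separate the faces by restricting $\mu$ to a subgroup of $\R^d$. It can be regarded as a higher-dimensional relative of the passage to the pure point part of $\mu$ in \cite[Theorem 3.2]{KLM25}.

\subsection{Restriction to a subgroup}
Let $B_R$ be the closed ball of radius $R \ge 0$ about the origin. We call a positive Borel measure $\mu$ on $\R^d$ \emph{admissible} if
\[
\mu(\{0\}) \ge 1 \qquad \text{and} \qquad \mu(B_R) = O(R^d), \quad R \to \infty.
\]
If $\tau$ is a finite signed measure with compact support, then $\tau \ast \mu$ is given on bounded Borel sets $E$ by
\[
(\tau \ast \mu)(E) = \int \tau(E-t) \, d\mu(t) = \int \mu(E-x) \, d\tau(x).
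\]

\begin{lem}
\label{lem:key}
Let $W \subset \R^d$ be a linear subspace, and let $\tau, \rho$ be finite signed measures with compact support. Suppose that $\tau$ is concentrated on finitely many translates of $W$, while $|\rho|$ vanishes on every translate of $W$. If $(\tau + \rho) \ast \mu = 0$ for some admissible $\mu$, then
\begin{enumerate}
\item[(i)] $\tau \ast \mu' = 0$ for some admissible $\mu'$;
\item[(ii)] $\tau(\R^d) = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\tau$ be concentrated on the union of $W + x_1, \dots, W + x_N$. The group
\[
\Gamma = W + \Z x_1 + \dots + \Z x_N
\]
is a countable union of translates of $W$. It contains the origin, so the restriction $\mu'$ of $\mu$ to $\Gamma$ is admissible. If $E \subset \Gamma$ is a bounded Borel set, then $\rho(E-t) = 0$ for all $t$, and $\tau(E-t) = 0$ for $t \notin \Gamma$. Hence
\[
0 = \int (\tau + \rho)(E-t) \, d\mu(t) = \int_\Gamma \tau(E-t) \, d\mu(t) = (\tau \ast \mu')(E).
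\]
Since $\tau \ast \mu'$ is concentrated on $\Gamma$, it is the zero measure.

(ii) Write $\tau = \alpha - \beta$, where $\alpha, \beta$ are positive measures supported in a ball $B_r$, with total masses $a, b$. For $x \in B_r$ we have $B_R \subset B_{R+r} - x \subset B_{R+2r}$, so by (i),
\[
a \, \mu'(B_R) \le (\alpha \ast \mu')(B_{R+r}) = (\beta \ast \mu')(B_{R+r}) \le b \, \mu'(B_{R+2r}).
\]
Starting from $\mu'(B_0) \ge 1$ and iterating, we get
\[
a^n \le b^n \mu'(B_{2nr}) \le C n^d \, b^n, \qquad n \ge 1.
\]
Taking $n$th roots and letting $n \to \infty$ gives $a \le b$. By symmetry, $a = b$.
\end{proof}

\subsection{Two classical facts about polytopes}
Let $P \subset \R^d$ be a convex polytope of dimension $k$. We write $\sigma_P$ for the $k$-dimensional volume measure on $P$ (a unit mass if $k=0$), and $|P|$ for its total mass. Suppose that $k \ge 1$, and let $V$ be the $k$-dimensional linear subspace parallel to $P$. For a unit vector $u \in V$, let $P_u$ be the facet of $P$ with outward normal $u$. If there is no such facet we put $P_u = \emptyset$, with $\sigma_\emptyset = 0$ and $|\emptyset| = 0$.

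The first fact is Minkowski's criterion, which is trivial for $k=1$.

\begin{thm}[{Minkowski, see \cite[Corollary 18.1]{Gru07}}]
\label{thm:mink}
If $|P_u| = |P_{-u}|$ for every unit vector $u \in V$, then $P$ is centrally symmetric.
\end{thm}

The second is the divergence theorem on $P$. In terms of distributions on $\R^d$, it says that $-\partial_u \sigma_P = \sum_w \langle u, w \rangle \, \sigma_{P_w}$, where $w \in V$ runs through the outward unit normals to the facets of $P$. We single out the terms $w = \pm u$ and write
\begin{equation}
\label{eq:div}
-\partial_u \sigma_P = \sigma_{P_u} - \sigma_{P_{-u}} + \rho.
\end{equation}
The facets $P_{\pm u}$ lie in translates of the $(k-1)$-dimensional space $W = V \cap u^\perp$. Any other facet is not parallel to $W$, so it meets each translate of $W$ in a set of dimension at most $k-2$. Thus \emph{$|\rho|$ vanishes on every translate of $W$}, as Lemma \ref{lem:key} requires.

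\subsection{}
The theorem now follows from two applications of the lemma.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $d=1$ is trivial, so let $d \ge 2$. The measure $\mu = \delta_0 + \nu$ in \eqref{eq:tile} is admissible, because integrating \eqref{eq:tile} over $A + B_R$ gives
\[
m(A) \, \mu(B_R) \le m(A + B_R) = O(R^d).
\]

Let $u$ be a unit vector. Differentiating \eqref{eq:tile} in the sense of distributions, we obtain $(\partial_u \sigma_A) \ast \mu = 0$. By \eqref{eq:div} and Lemma \ref{lem:key} with $W = u^\perp$, there is an admissible measure $\mu'$, depending on $u$, such that
\begin{equation}
\label{eq:facets}
(\sigma_{A_u} - \sigma_{A_{-u}}) \ast \mu' = 0,
\end{equation}
and moreover $|A_u| = |A_{-u}|$. As $u$ is arbitrary, $A$ is centrally symmetric by Theorem \ref{thm:mink}. Translating $A$ does not affect \eqref{eq:facets}, so we may assume that $A = -A$.

Now let $F = A_u$ be a facet, so that $A_{-u} = -F$. Take a unit vector $v \perp u$, and put $G = F_v$ and $H = F_{-v}$. Then $(-F)_v = -H$ and $(-F)_{-v} = -G$. We differentiate \eqref{eq:facets} in the direction $v$, and apply \eqref{eq:div} to both $F$ and $-F$. The result is
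\[
(\sigma_G - \sigma_H - \sigma_{-H} + \sigma_{-G} + \rho) \ast \mu' = 0,
\]
where the four faces lie in translates of $W = u^\perp \cap v^\perp$, and $|\rho|$ vanishes on every translate of $W$. Lemma \ref{lem:key}(ii) gives $2|G| - 2|H| = 0$, that is, $|F_v| = |F_{-v}|$. As $v$ is arbitrary, $F$ is centrally symmetric by Theorem \ref{thm:mink}.
\end{proof}

\section{Weak tiling by finite unions of intervals}
\label{sec3}

\subsection{}
Throughout this section,
\[
\Om = \bigcup_{i=1}^{n} (a_i, b_i), \qquad a_1 < b_1 < a_2 < \dots < a_n < b_n,
\]
and $\Theta$ is the set of all sums $\sum_{i=1}^n p_i (b_i - a_i)$ with integers $p_i \ge 0$. Note that $\Theta$ is locally finite.

\begin{thm}[{\cite[Theorems 3.2, 3.6 and 3.7]{KLM25}}]
\label{thm:int}
Suppose that $\Om$ has a weak tiling measure $\nu$. Then
\begin{enumerate}
\item[(i)] $a_k - b_{k-1} \in \Theta$ for $2 \le k \le n$;
\item[(ii)] $|t| \in \Theta \setminus \{0\}$ for every $t \in \supp(\nu)$. In particular, $\nu$ is a pure point measure with locally finite support.
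\end{enumerate}
\end{thm}

For spectral $\Om$, part (i) is due to Ducasse, Dutkay and Fernandez \cite{DDF25}. That case is reproved in \cite[Section 3.1]{KLM25} by differentiating the tiling identity and following a chain of adjacent intervals across the gap, for a measure $\nu$ known in advance to have locally finite support. For general $\nu$, the proof in \cite{KLM25} first shows that $\nu$ is pure point, and then analyzes infinite weighted systems of intervals by induction.

We observe that the chain argument can be run directly on the closed support of an arbitrary $\nu$, which makes both of these steps unnecessary.

\subsection{Chains of adjacent intervals}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Let $T$ be the closed support of $\mu = \delta_0 + \nu$. By a \emph{piece} we mean an open interval $(a_i + t, b_i + t)$ with $t \in T$. Differentiating $\1_\Om \ast \mu = 1$ gives $\sum_i \delta_{a_i} \ast \mu = \sum_i \delta_{b_i} \ast \mu$. Both sides are finite sums of positive measures, so on taking supports we get
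\[
X := \bigcup_{i=1}^{n} (a_i + T) = \bigcup_{i=1}^{n} (b_i + T).
\]
Thus $X$ is both the set of left endpoints and the set of right endpoints of the pieces.

Next (compare \cite[Corollary 2.6]{LM22}), we have
\[
\int m(\Om \cap (\Om + t)) \, d\nu(t) = \int_\Om (\1_\Om \ast \nu)(x) \, dx = 0.
\]
The first integrand is continuous and nonnegative, so it vanishes on $\supp(\nu)$. Since $\Om$ is open, $\Om + t$ is disjoint from $\Om$ for each $t \in \supp(\nu)$, and in particular $0 \notin \supp(\nu)$. Every piece is therefore either a component of $\Om$ or disjoint from $\Om$. In both cases it contains none of the points $a_k$.

We claim that $|x - a_k| \in \Theta$ for all $x \in X$ and all $k$. If $x < a_k$, choose a piece with left endpoint $x$ and move to its right endpoint. The new point lies in $X$, and it does not exceed $a_k$, as the piece does not contain $a_k$. Each such move advances by one of the lengths $b_i - a_i$, so after finitely many moves we arrive exactly at $a_k$. If $x > a_k$, we move to the left in the same way. This proves the claim.

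Taking $x = b_{k-1}$ gives (i), and taking $x = a_k + t$ gives (ii).
\end{proof}

\section{Remarks and an open problem}
\label{sec4}

\subsection{}
The proof of Theorem \ref{thm:main} applies whenever $\1_A \ast \mu$ is constant a.e.\ for a positive, locally finite measure $\mu$ with at least one atom. Indeed, such a measure becomes admissible after translation and multiplication by a constant. This covers the multiple tilings of \cite[Theorem 1.1]{GRS12}. The assumption of an atom cannot simply be dropped, since Lebesgue measure makes $\1_A \ast \mu$ constant for every $A$.

\subsection{}
Lemma \ref{lem:key} also removes the Fourier analysis from the proof of \cite[Theorem 1.3]{KLM23}, which concerns polytopes that need not be convex. Let $A$ be a finite union of $d$-simplices $S$ with disjoint interiors, and suppose that $A$ weakly tiles its complement. Given an orthonormal basis $u_1, \dots, u_d$, put $\tau_0 = \1_A \, dx$ and
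\[
\tau_k = \sum_S \sum_{\eps \in \{\pm 1\}^k} \eps_1 \cdots \eps_k \, \sigma_{S(\eps)}, \qquad 1 \le k \le d-1,
\]
where $S(\eps)$ is the (possibly empty) face reached from $S$ by passing successively to the facets with outward normals $\eps_1 u_1, \dots, \eps_k u_k$. By \eqref{eq:div} we have $-\partial_{u_k} \tau_{k-1} = \tau_k + \rho_k$, a decomposition of the kind in Lemma \ref{lem:key} with $W = \{u_1, \dots, u_k\}^\perp$. Starting from \eqref{eq:tile}, the lemma shows by induction that $\tau_k \ast \mu_k = 0$ for an admissible $\mu_k$, and that $\tau_k(\R^d) = 0$.

As $k$ and the basis vary, the numbers $\tau_k(\R^d)$ are the \emph{Hadwiger functionals} of $A$, see \cite[Section 1]{LL21}. By the theorem of Jessen and Thorup \cite{JT78} and Sah \cite{Sah79}, two polytopes with the same volume and the same Hadwiger functionals are equidecomposable by translations. These functionals vanish for a cube, so $A$ is equidecomposable by translations to a cube.

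\subsection{}
Our proof of Theorem \ref{thm:main} uses \eqref{eq:tile} on arbitrarily large balls. Suppose that $A$ is a convex polytope, $\nu$ is a positive, locally finite measure, and $\1_A \ast (\delta_0 + \nu) = 1$ is only assumed to hold a.e.\ in some open set containing $A$. Must $A$ and its facets still be centrally symmetric?

\end{document}
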